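# Quantization commutes with reduction for the horizontal Dolbeault operator on contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hekmati and Orseli computed the equivariant index of the horizontal Dolbeault operator on toric contact manifolds of Reeb type. We compute every multiplicity of this index for any compact connected Lie group acting on a compact co-oriented contact manifold, assuming only that the operator is transversally elliptic. The answer is a sum over the lattice points of the moment cone and of its interior, weighted by Riemann–Roch numbers of symplectic quotients, with an explicit correction for two-dimensional tori. We also extend their Lefschetz formula to all transversal torus actions and all equivariant coefficient bundles.

## 1. Introduction

### 1.1. Setting

Let $(M^{2n+1},H=\ker\theta)$ be a compact connected contact manifold, and let $G$ be a compact connected Lie group preserving $\theta$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product, and put
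$$X_M(x)=\tfrac{d}{ds}\big|_{0}\exp(-sX)x,\qquad \langle\phi,X\rangle=\theta(X_M).$$
The symplectization $Y=M\times(0,\infty)$ has symplectic form $d(t\theta)$ and moment map $\Phi=t\phi$.

Choose an invariant complex structure $J$ on $H$ compatible with $d\theta$. For an equivariant complex vector bundle $E$, let $D_E$ be the horizontal Dolbeault–Dirac operator on $\bigwedge^{0,\bullet}H^*\otimes E$. Its symbol is Clifford multiplication $c(\zeta|_H)$. On a Sasaki manifold its index is that of the complex $\bar\partial_H^E$ of [HO]. Write $D=D_{\mathbb C}$.

The operator is transversally elliptic exactly when $\phi$ vanishes nowhere. Such an action is called *transversal*, and **we assume transversality throughout**. Then
$$\operatorname{ind}_GD=\sum_\lambda m(\lambda)V_\lambda ,$$
where $V_\lambda$ is irreducible with highest weight $\lambda$.

Fix a maximal torus $T$ and a closed Weyl chamber $\mathfrak t_+$. Let $\Lambda\subset\mathfrak t$ be the weight lattice, with $e^\mu(\exp X)=e^{i\langle\mu,X\rangle}$. Let $\rho$ be the half-sum of the positive roots, $w_0$ the longest Weyl element, and $\mu^*=-w_0\mu$. The *moment cone* is
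$$C=(\Phi(Y)\cap\mathfrak t_+)\cup\{0\}.$$
With our signs, it is the negative of the cone in [HO].

### 1.2. Previously known results

* Hekmati and Orseli [HO] assume that $G=T$ acts effectively, that $\dim T=n+1\ge3$, and that the action is of *Reeb type*: $\langle\phi,R\rangle>0$ for some $R\in\mathfrak t$. They localize $\operatorname{ind}_TD_E$ to finitely many circles (their Theorem 1.1) and prove (their Theorem 1.2)
$$\operatorname{ind}_TD=\sum_{\mu\in C\cap\Lambda}e^\mu+(-1)^n\sum_{\mu\in C^\circ\cap\Lambda}e^{-\mu}.\tag{1}$$
* Fitzpatrick [F1] treats all transversal actions, and in [F2] proposes the index as the quantization of $M$. His formula gives the germs of the character as integrals of equivariant forms. It does not identify the multiplicities.
* If the Reeb flow is a central circle in $G$, then $M$ is a circle orbibundle over a compact symplectic orbifold. The multiplicities then follow from the theorems of Meinrenken and Sjamaar [MS, §§2.3–2.5], applied to all powers of the associated line bundle. A general transversal action has no such circle.

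Related work answers different questions. Lin, Loizides, Sjamaar and Song [LLSS] treat basic sections. The CR theorem of [HMM] (see also [HHMM]) reduces at $\phi^{-1}(0)$, which is empty here. Gorokhovsky and van Erp [GvE] treat Heisenberg elliptic operators, which are Fredholm. The Spin$^c$ multiplicity theorems [PV2, HS] use the moment map of a connection on a determinant line bundle, rather than $\Phi$ and its cone.

### 1.3. New results

Suppose $T$ acts on a symplectic manifold with moment map taking values in a subspace of $\mathfrak t$. Let $Z$ be a compact regular level of this map, regarded as a map to that subspace. For an equivariant bundle $E$, put
$$\mathcal R(Z,E)=\sum_{\mu\in\Lambda}\operatorname{RR}(Z/T,E_\mu)\,e^\mu .$$
Here $E_\mu$ is the orbibundle whose sections are the sections of $E|_Z$ of weight $\mu$, and RR is the Riemann–Roch number of the symplectic orbifold $Z/T$. Equivalently, $\mathcal R(Z,E)$ is the index of the Dolbeault–Dirac operator on $Z$ transverse to the orbits. For $E=\mathbb C$ write $E_\mu=L_\mu$. This is zero if $e^\mu$ is nontrivial on the generic stabilizer.

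Suppose first that the image of $G$ in $\operatorname{Diff}(M)$ is not a two-dimensional torus. Then $C$ is convex (Lemma 4). We use the following notation:

* $\mathfrak c$ is the span of $C$, $d=\dim\mathfrak c$, and $C^\circ$ is the relative interior of $C$.
* $r$ is the number of positive roots not orthogonal to $C$, and $2\rho_C$ is their sum.

Fix a *generic* $\eta\in C^\circ$. This means that $\eta\neq0$ and that $\eta$ avoids the finitely many proper subspaces of $\mathfrak c$ of the form $\mathfrak c\cap\mathfrak t_x$ or $\mathfrak c\cap\mathfrak t_x^\perp$, where $\mathfrak t_x$ is an isotropy algebra of $T$. With $Y_\xi=\Phi^{-1}(\xi)/T$, define
$$q_+(\mu)=\operatorname{RR}(Y_{\mu+\varepsilon\eta},L_\mu)\quad(\mu\in C\cap\Lambda),\qquad q_-(\mu)=\operatorname{RR}(Y_{\mu-\varepsilon\eta},L_{-\mu})\quad(\mu\in C^\circ\cap\Lambda),$$
where $\varepsilon>0$ is small, depending on $\mu$. These are regular quotients of the symplectic $T$-manifold $\Phi^{-1}(C^\circ)$; see §4. The shift is the desingularization used in [MS]. If $\mu\in C^\circ\setminus\{0\}$ is itself regular, one can take $\varepsilon=0$.

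**Theorem A.** *If the image of $G$ in $\operatorname{Diff}(M)$ is not a two-dimensional torus, then*
$$\boxed{\ \operatorname{ind}_GD=\sum_{\mu\in C\cap\Lambda}q_+(\mu)\,V_\mu+(-1)^{d+r-1}\sum_{\mu\in C^\circ\cap\Lambda}q_-(\mu)\,V^*_{\mu-2\rho_C}\ }$$
*where terms with $\mu-2\rho_C$ not dominant are omitted.*

In the remaining case the moment map can wind around the origin, and a correction term appears.

**Theorem A′.** *Let a two-dimensional torus $G=T$ act effectively. Let $\eta\neq 0$ be neither parallel nor perpendicular to any one-dimensional isotropy algebra. For $\lambda\in\Lambda$ and small $\varepsilon>0$,*
$$m(\lambda)=\operatorname{RR}(Y_{\lambda+\varepsilon\eta},L_\lambda)-\operatorname{RR}(Y_{-\lambda-\varepsilon\eta},L_\lambda)+\sum_F\operatorname{RR}(F/T,L_\lambda).$$
*The sum is over those components $F$ of the union of one-dimensional orbits whose normal weights $\chi\in\mathfrak t_F$ all satisfy $\langle\chi,\eta\rangle>0$.*

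In particular, (1) holds for *every* compact connected toric contact manifold of dimension at least five. Section 6 also gives the three-dimensional formula and a nonabelian lattice point formula.

For the Lefschetz formula, suppose $\beta\in\mathfrak t$ acts fibrewise and invertibly on a complex bundle $\nu$. Split $\nu=\nu_+\oplus\nu_-$ by the signs of the weights on $\beta$, and put
$$\mathcal S_\beta(\nu)=(-1)^{\operatorname{rk}\nu_+}\det\nu_+\otimes\operatorname{Sym}(\nu_+\oplus\nu_-^*).$$

**Theorem B.** *Let $G=T$ be a torus, let $\mathcal I$ be its set of isotropy algebras, and let $E$ be any equivariant bundle.*

*(a) Choose $b\in\mathfrak t$ whose orthogonal projections $b_{\mathfrak h}$ to the subspaces $\mathfrak h\in\mathcal I\cup\{\mathfrak t\}$ are distinct. Put $Z_{\mathfrak h}^\pm=Y^{\mathfrak h}\cap\Phi^{-1}(\pm(b_{\mathfrak h}-b))$ and $\mathcal E_{\mathfrak h}=E\otimes\mathcal S_{b_{\mathfrak h}}(\nu_{\mathfrak h})$, where $\nu_{\mathfrak h}\subset H$ is the normal bundle of $M^{\mathfrak h}$. Then*
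$$\operatorname{ind}_TD_E=\sum_{\mathfrak h\in\mathcal I}\Big(\mathcal R(Z^+_{\mathfrak h},\mathcal E_{\mathfrak h})+(-1)^{\operatorname{codim}\mathfrak h-1}\mathcal R(Z^-_{\mathfrak h},\mathcal E_{\mathfrak h})\Big).$$

*(b) Suppose $\langle\phi,R\rangle>0$. Choose $b$ outside $\mathfrak h+\mathbb RR$ for every $\mathfrak h\in\mathcal I$ of codimension at least two. Then*
$$\operatorname{ind}_TD_E=\sum_F\mathcal R\big(F,E\otimes\mathcal S_{b_F}(\nu_F)\big).$$
*Here $F$ runs over the components of the union of one-dimensional orbits, and $b_F$ is the point of $\mathfrak t_F\cap(b+\mathbb RR)$.*

Each $F$ is viewed as a level set in its own symplectization. In the toric case $F$ is a circle and $\mathcal R(F,\cdot)$ is induction from its stabilizer, so (b) becomes [HO, Theorem 1.1].

Theorem A is the main result. To my knowledge it is new beyond the cases listed in §1.2. We use Witten's deformation in the K-theoretic form of Paradan and Vergne [P, PV1]. The shape of the second sum is modelled on [MS, §2.5]. A Koszul complex is used to pass to a maximal torus in [LS], and our root estimate is in the spirit of [PV2]. The new step is a deformation on $M\times\mathbb R$ that is centred near $\lambda$ at one end and near $\lambda+2\rho$ at the other. It needs no Reeb circle, and $T$ itself need not act transversally.

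## 2. Index-theoretic tools

A symbol on a $G$-manifold $N$ is transversally elliptic if its characteristic set meets $T_G^*N$ in a compact set, where $T_G^*N$ consists of the covectors annihilating the orbits. We use the convention that $d$ has symbol $i\zeta\wedge$. The following facts are standard [A, PV1].

**(I1)** The index depends only on the restriction of the symbol to $T^*_GN$. It satisfies homotopy invariance, additivity and excision. It is multiplicative for the external product $\boxtimes$ with an equivariant elliptic symbol.

**(I2)** We have $T^*_G(G\times_TN)=G\times_TT_T^*N$. Corresponding symbols for $G$ and $T$ have indices with the same invariant part.

**(I3)** Let $ds,\vartheta$ be an oriented orthonormal coframe of $\mathbb C$. The symbol $c(\zeta\,ds\mp s\vartheta)$ on $\mathbb R$ is that of $\partial_s\pm s$, and has index $\pm1$. On a complex $T$-module $V$, the product of the Dolbeault symbol with the Koszul complex of the origin has index $1$. This Koszul complex is $\bigwedge\overline V$, with Clifford multiplication by the point $v\in V$.

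**(I4)** Replacing a complex summand $V$ of the tangent bundle by $\overline V$ multiplies the Dolbeault symbol by $(-1)^{\operatorname{rk}V}\det\overline V$.

**(I5)** Let $\sigma$ be a $T$-transversally elliptic symbol on $P$. Suppose $\beta\in\mathfrak t$ acts trivially on $P$ and invertibly on a Hermitian $T$-bundle $\nu\to P$. The fibrewise product of $\sigma$ with Atiyah's pushed symbol $c(\zeta_{\rm vert}-\beta_\nu^\flat)$ has index $\operatorname{ind}_T(\sigma\otimes\mathcal S_\beta(\nu))$. See [P, Theorem 5.8] and [PV1, (6.19)].

Now let $N$ be an almost Hermitian $T$-manifold. Let $W$ be a graded equivariant bundle with an odd self-adjoint equivariant endomorphism $k$. Its *support* is the set where $k$ is not invertible; for an ordinary bundle we take $k=0$. For a continuous invariant map $\gamma:N\to\mathfrak t$, put $\gamma_N(z)=\gamma(z)_N(z)$ and consider the symbol
$$c(\zeta-\gamma_N^\flat)\boxtimes k .$$
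A covector in $T_T^*N$ annihilates $\gamma_N$. Hence the characteristic set in $T_T^*N$ is the zero section over
$$Z=\{z\in\operatorname{supp}W:\gamma(z)\in\mathfrak t_z\}.$$
A compact, relatively open subset $Z'\subset Z$ therefore has a local index $I(N,W,\gamma;Z')$, which we abbreviate to $I(Z')$.

**Lemma 1 (localization).** *Suppose $\gamma$ is a constant $\beta$ on $Z'$. Let $\nu$ be the normal bundle of $P=N^\beta$. Then*
$$I(N,W,\gamma;Z')=I(P,W\otimes\mathcal S_\beta(\nu),\gamma;Z').$$
*If $e^\lambda$ occurs in this index, then $\langle\lambda,\beta\rangle$ is a weight of $\beta$ on $W\otimes\mathcal S_\beta(\nu)$ at some point of $Z'$.*

*Proof.* Only finitely many isotropy algebras occur near $Z'$. Thus a vector sufficiently close to $\beta$ can vanish near $Z'$ only on $P$. In a small tubular neighbourhood, we may therefore deform $\gamma,W,k$ to pullbacks from $P$ without changing $Z'$. We may also split the metric and complex structure using an invariant connection.

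At $(p,v)\in\nu$, the horizontal part of $\gamma_N$ is now $\gamma_P(p)$. The vertical part is $A_p(\gamma(p))v$, where $A_p$ is linear and $A_p(\beta)v=\beta_N(p,v)$. In the vertical part, deform $\gamma(p)$ linearly to $\beta$. Throughout this deformation the inner product with $\beta_N$ is positive for $v\ne0$, because $\gamma(p)$ is close to $\beta$ and $A_p(\beta)$ is invertible. So the characteristic set in $T_T^*N$ does not change, and (I5) gives the formula.

Finally, $\beta$ acts trivially on $P$, so it acts on sections through its action on the fibres. This gives the last assertion. ∎

**Lemma 2 (regular levels).** *Let $X$ be a symplectic $T$-manifold with a compatible almost complex structure and moment map $\Psi:X\to\mathfrak a\subset\mathfrak t$. Let $Z'=\Psi^{-1}(\xi)$ be a compact regular level. If $\gamma\equiv\pm(\Psi-\xi)$ modulo $\mathfrak a^\perp$, then $Z'$ is open in the zero set of $\gamma_X$, and*
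$$I(X,E,\gamma;Z')=(\pm1)^{\dim\mathfrak a}\,\mathcal R(Z',E).$$

*Proof.* The algebra $\mathfrak a^\perp$ acts trivially, and $\mathfrak a$ acts infinitesimally freely near $Z'$. This proves openness.

Choose an orthonormal basis $e_j$ of $\mathfrak a$. Identify a neighbourhood of $Z'$ with $Z'\times B$, where the ball $B$ has coordinates $y_j=\langle\Psi-\xi,e_j\rangle$. Since $\nabla y_j=-J(e_j)_X$, we can deform to a product structure with $J\partial_{y_j}=(e_j)_X$. On $T_T^*X$, the symbol is then the transverse Dolbeault symbol of $Z'$ times the symbols $c(\zeta_jdy_j\mp y_j(e_j)_X^\flat)$. Apply (I1) and (I3). ∎

From now on $N=M\times\mathbb R$, with coordinate $s$. Extend $J$ by requiring $J\partial_s$ to be the Reeb field. Let $\phi_{\mathfrak t}$ be the $\mathfrak t$-component of $\phi$.

**Lemma 3 (suspension).** *Let $(W,k)$ be given on $M$, with support $K$ on which $\phi_{\mathfrak t}\neq0$. Suppose $s\langle\phi(x),\gamma(x,s)\rangle>0$ for all $x\in K$ once $|s|$ is large. Then $Z$ is compact and*
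$$\operatorname{ind}_T\big(c(\zeta|_H)\boxtimes k\big)=I(N,W,\gamma;Z).$$

*Proof.* Multiply by the index-one symbol on $\mathbb R$ from (I3). Write a covector on $N$ as $\zeta=\zeta_H+\zeta_0\,ds+\zeta_1\theta$. The product is the member $\tau=0$ of the family
$$c\big(\zeta_H+\zeta_0\,ds+(\tau\zeta_1-s)\theta\big)\boxtimes k,\qquad 0\le\tau\le1.$$
At a characteristic point in $T_T^*N$ we have $x\in K$ and $\zeta=\zeta_1\theta$. Then $\zeta_1\phi_{\mathfrak t}=0$, so $\zeta_1=0$ and $s=0$. We may thus pass to $c(\zeta-s\theta)\boxtimes k$.

Next replace $s\theta$ by $(1-\tau)s\theta+\tau\gamma_N^\flat$. At a characteristic point in $T_T^*N$, evaluation on $\gamma_N$ gives
$$(1-\tau)s\langle\phi,\gamma\rangle+\tau|\gamma_N|^2=0.$$
Since $\theta(\gamma_N)=\langle\phi,\gamma\rangle$, the hypothesis bounds $|s|$ uniformly in $\tau$. Homotopy invariance finishes the proof. ∎

We will repeatedly use the identity
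$$\phi(x)\perp\mathfrak t_x,\tag{2}$$
which follows from the definition of $\phi$.

## 3. Proofs of Theorems B and A′

**Theorem B(a).** Apply Lemma 3 with $W=E$ and $\gamma=s\phi+b$. By (2), a point $(x,s)$ lies in $Z$ exactly when $s\phi(x)=b_{\mathfrak t_x}-b$. In that case $s\ne0$ and $\gamma=b_{\mathfrak t_x}$.

Identify each half of $N\setminus\{s=0\}$ with $Y$ by $t=|s|$. At a point of $Z^\pm_{\mathfrak h}$, (2) gives $b_{\mathfrak t_x}=b_{\mathfrak h}$, hence $\mathfrak t_x=\mathfrak h$. So these sets are regular levels of $\Phi:Y^{\mathfrak h}\to\mathfrak h^\perp$, and $Z$ is their disjoint union. Moreover $N^{b_{\mathfrak h}}=N^{\mathfrak h}$ near them, because $b_{\mathfrak h}$ lies in no smaller isotropy algebra.

Apply Lemmas 1 and 2. On the negative half, Lemma 2 gives the sign $(-1)^{\operatorname{codim}\mathfrak h}$. The substitution $t=-s$ conjugates the trivial complex line spanned by $\partial_s$, which gives one more sign by (I4). ∎

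**Theorem B(b).** Take $\gamma=sR+b$. By the choice of $b$, the set $Z$ consists of one copy $F\times\{s_F\}$ of each $F$, on which $\gamma=b_F$. Near this copy, $N^{b_F}=F\times\mathbb R$. Apply Lemma 1, and then Lemma 3 on the contact manifold $F$. The index of the horizontal operator of $F$ is $\mathcal R(F,\cdot)$. ∎

**Theorem A′.** Apply B(a) with $E=\mathbb C$ and $b=-\lambda-\varepsilon\eta$. The algebra $\mathfrak h=0$ gives the first two terms.

For a line $\mathfrak h$, the set $Z^+_{\mathfrak h}\sqcup Z^-_{\mathfrak h}$ is a copy of $M^{\mathfrak h}$, and both parts have sign $+$. All weights of $b_{\mathfrak h}$ on $\mathcal S_{b_{\mathfrak h}}(\nu)$ are positive, except for the trivial summand, which is present exactly when $\nu_+=0$.

If $\lambda\not\perp\mathfrak h$, then $\langle\lambda,b_{\mathfrak h}\rangle<0$. There is then no contribution, and also $L_\lambda=0$. If $\lambda\perp\mathfrak h$, only the trivial summand contributes. In this case $\nu_+=0$ says that every normal weight pairs positively with $\eta$. ∎

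## 4. The moment cone

In §§4–5, the hypothesis of Theorem A is in force. Let $\psi(y)$ be the point of $\mathfrak t_+$ conjugate to $\Phi(y)$. Transversality implies that $\Phi:Y\to\mathfrak g\setminus\{0\}$ is proper and that $C$ is closed.

**Lemma 4.** *The cone $C$ is convex, and $\psi:Y\to C\setminus\{0\}$ is open with connected fibres.*

*Proof.* Suppose $G$ acts through a torus. If the effective torus has dimension at least three, the statement is the theorem of Chiang and Karshon [CK]. If it is a circle, $\Phi$ is a submersion onto a ray with fibres diffeomorphic to $M$.

Otherwise $[G,G]$ acts nontrivially. The principal cross-section theorem [LMTW, §3] gives an open face $\sigma$ of $\mathfrak t_+$ such that $\Phi^{-1}(\sigma)$ is a connected Hamiltonian $T$-manifold and $G\Phi^{-1}(\sigma)$ is dense in $Y$. We have $0\notin\sigma$, since otherwise $\Phi$ would be central and $[G,G]$ would act trivially.

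Thus $\Phi^{-1}(\sigma)\to\sigma$ is proper. A torus moment map on a connected manifold that is proper into a convex open set has convex image and connected fibres [LMTW, §4]. We apply this in the span of $\sigma$. The cone $C$ is the closure of the image, so it is convex.

Let $B$ be a small open ball about $\xi\in C\setminus\{0\}$. Then $\Phi^{-1}(B\cap\sigma)$ is connected, since it maps properly with connected fibres onto a convex set. Its $G$-saturation is dense in $\psi^{-1}(B)$, which is therefore connected. The fibre $\psi^{-1}(\xi)$ is the decreasing intersection of the compact connected sets $\overline{\psi^{-1}(B)}$, so it is connected too. By [K, Lemma 2.5], these two connectedness properties imply that $\psi$ is open onto its image. ∎

**Cross-sections.** Suppose $u=\Phi(y)\in\mathfrak t$. Let $X$ be the preimage under $\Phi$ of a small ball about $u$ in $\mathfrak g_u$, and put $\mathfrak m=\mathfrak g_u^\perp$. By the cross-section theorem [LMTW, §3], $X$ is a Hamiltonian $G_u$-manifold, $G\times_{G_u}X$ is open in $Y$, and
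$$T_yY=T_yX\oplus\mathfrak m\cdot y$$
is a symplectically orthogonal splitting. The form on $\mathfrak m$ is that of the coadjoint orbit of $u$.

With our signs, near a fixed point with tangent weights $\chi_i$, the $\beta$-component of a moment map is a constant plus $-\frac12\sum\langle\chi_i,\beta\rangle|z_i|^2$. For $v$ in the real root plane of $\alpha$, the quadratic term of $\langle\operatorname{Ad}(\exp v)u,\beta\rangle$ is $-\frac12\langle\alpha,u\rangle\langle\alpha,\beta\rangle|v|^2$. Consequently:

**(C1)** The compatible complex structure on $\mathfrak m$ has as weights the roots $\alpha$ with $\langle\alpha,u\rangle>0$.

Suppose $u\in w\mathfrak t_+$ for a Weyl element $w$. For $y'\in X$, the point $\Phi(y')$ is then $G_u$-conjugate to $w\psi(y')\in wC$. Hence:

**(C2)** If every root of $\mathfrak g_u$ is orthogonal to $wC$, then $\Phi(X)\subset wC$, and $(w\mathfrak c)^\perp\subset\mathfrak t$ acts trivially on $X$.

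This applies whenever $u\in wC^\circ$. In particular $\Phi^{-1}(C^\circ)$ is symplectic. At $y$, the differential of its moment map has image $\mathfrak t_y^\perp\subset\mathfrak c$, and this subspace contains $\Phi(y)$ by (2). Genericity of $\eta$ therefore makes the levels defining $q_\pm$ regular.

For $\beta\in\mathfrak t_y$, put
$$j(y,\beta)=\sum_{\chi}\langle\chi,\beta\rangle_+ ,$$
where $\chi$ runs over the weights of $\mathfrak t_y$ on $T_yX$, and $(\cdot)_+$ denotes the positive part.

**Lemma 5.** *Suppose $j(y,\beta)=0$ and no root of $\mathfrak g_u$ vanishes on $\beta$. Then $\langle wC,\beta\rangle\ge0$ for every Weyl element $w$ with $u\in w\mathfrak t_+$.*

*Proof.* By (2) and the local normal form, $f=\langle\Phi,\beta\rangle|_X$ has a local minimum at $y$, with value $0$. It vanishes on the orbit $G_uy$. Points of this orbit near $y$ are therefore critical points of $f$, so they are fixed by $\beta$. This gives $[\beta,\mathfrak g_u]\subset\mathfrak g_y$.

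The space $[\beta,\mathfrak g_u]$ is the sum of all root planes of $\mathfrak g_u$, and these generate $[\mathfrak g_u,\mathfrak g_u]$. So $[G_u,G_u]$ fixes $y$. Since $G_u=T\cdot[G_u,G_u]$ and $f$ is $T$-invariant, $f\ge0$ on a $G_u$-invariant neighbourhood $O$ of $y$ in $X$.

It follows that $\langle w\psi,\beta\rangle\ge0$ on the open set $GO$. By Lemma 4, the function $\langle\cdot,\beta\rangle$ is nonnegative on a neighbourhood of $u$ in $wC$. It vanishes at $u$, so convexity makes it nonnegative on all of $wC$. ∎

## 5. Proof of Theorem A

Fix a dominant weight $\lambda$ and put $\mu=\lambda^*+2\rho_C$. We must prove
$$m(\lambda)=q_+(\lambda)+(-1)^{d+r-1}q_-(\mu),\tag{3}$$
where $q_+=0$ outside $C$ and $q_-=0$ outside $C^\circ$.

### Step 1. Passage to the maximal torus

Give $\mathfrak q=\mathfrak t^\perp\subset\mathfrak g$ the complex structure whose weights are the positive roots. Let $W=\bigwedge\overline{\mathfrak q}$, with Clifford multiplication $k(v)$ for $v\in\mathfrak q$. Its graded character is $\prod_{\alpha>0}(1-e^{-\alpha})$. Let $\phi_{\mathfrak q}$ be the $\mathfrak q$-component of $\phi$. The pair $(W,k(\phi_{\mathfrak q}))$ on $M$ has support $K=\phi^{-1}(\mathfrak t)$, on which $\phi_{\mathfrak t}\ne0$.

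**Claim.** *$m(\lambda)$ is the coefficient of $e^\lambda$ in $\operatorname{ind}_T\big(c(\zeta|_H)\boxtimes k(\phi_{\mathfrak q})\big)$.*

The Dirac symbol on $G/T$ defined by $W\otimes\mathbb C_{-\lambda}$ has index $V_\lambda^*$, by Frobenius reciprocity and Weyl's character formula. By (I1), $m(\lambda)$ is the invariant part of the index of the product symbol on $M\times G/T\cong G\times_TM$. By (I2), it is the coefficient of $e^\lambda$ in the $T$-index of
$$c(\zeta|_H)\boxtimes k(\pi(\zeta)).$$
Here $\pi(\zeta)\in\mathfrak q$ is, up to a fixed sign, the functional $v\mapsto\zeta(v_M)$.

Deform $\pi(\zeta)$ through $(1-\tau)\pi(\zeta)+i\tau\phi_{\mathfrak q}$. At a characteristic point in $T_T^*M$ we have $\zeta=\zeta_1\theta$ and
$$\zeta_1\phi_{\mathfrak t}=0,\qquad\big(\pm(1-\tau)\zeta_1+i\tau\big)\phi_{\mathfrak q}=0.$$
If $\zeta_1\ne0$, these equations force $\phi=0$, which is impossible. So the characteristic set stays in the compact zero section. Finally, rotate $i\phi_{\mathfrak q}$ to $\phi_{\mathfrak q}$. This proves the claim.

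### Step 2. A deformation with two centres

Choose $\eta_1\in\mathfrak c^\perp\subset\mathfrak t$ such that $\tilde\eta=\eta+\eta_1$ is strictly dominant and lies in no $\mathfrak t_x$ with $x\in K$. A small positive multiple of $\rho-\rho_C$ achieves the first condition. A perturbation achieves the second, because $\eta$ is generic and $\mathfrak t_x\ne\mathfrak t$ on $K$.

Put
$$\kappa=\lambda+2\rho,\qquad a^+=\lambda+\varepsilon\tilde\eta,\qquad a^-=\kappa-\varepsilon\tilde\eta^*.$$
For small $\varepsilon>0$, both $a^\pm$ are strictly dominant, and $a^+$ lies in no $\mathfrak t_x$ with $x\in K$.

The algebras $\mathfrak t_x$, their weights on $H_x$, and the subsets of the root system range over finite sets. We may therefore take $\varepsilon$ so small that the following holds for the expressions used below.

**(S)** If $A$ and $B$ depend only on these finite data and on $\lambda,\tilde\eta$, then $A+\varepsilon B\le0$ implies $A\le0$.

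Define $\gamma(x,s)=t(s)\phi_{\mathfrak t}(x)-a(s)$, where
$$(t(s),a(s))=\begin{cases}(s,\ a^+)&s\ge0,\\ (0,\ (1+s)a^+-sa^-)&-1\le s\le0,\\ (s+1,\ a^-)&s\le-1.\end{cases}$$
By Step 1 and Lemma 3, $m(\lambda)$ is the coefficient of $e^\lambda$ in $I(Z)$.

For $z=(x,s)\in Z$, write
$$y=(x,1),\quad u=\phi(x)\in\mathfrak t,\quad \xi=t(s)u,\quad a=a(s),\quad\beta=\xi-a\in\mathfrak t_x.$$
Let $p$ be the orthogonal projection onto $\mathfrak t_x$. By (2),
$$\beta=-pa,\qquad \xi=(1-p)a.\tag{4}$$
So $\gamma$ takes finitely many values on the part of $Z$ in the two ends. The same holds in the middle, because the segment $[a^-,a^+]$ meets each $\mathfrak t_x$, $x\in K$, at most once. Thus $\gamma$ is locally constant on $Z$.

By (C1), the smallest weight of $\beta$ on $W\otimes\mathcal S_\beta(\nu)$ at $z$, minus $\langle\lambda,\beta\rangle$, equals
$$\ell(z)=j(y,\beta)+\sum_{\langle\alpha,u\rangle>0}\langle\alpha,\beta\rangle_+-\sum_{\alpha>0}\langle\alpha,\beta\rangle_+-\langle\lambda,\beta\rangle.\tag{5}$$
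This function is locally constant on $Z$. By Lemma 1, the set $\{\ell>0\}$ contributes nothing to $m(\lambda)$.

Identify each of the ends $\{s>0\}$ and $\{s<-1\}$ with $Y$, using $|t(s)|$ as coordinate. Define

* $Z_+=\Phi^{-1}(\lambda+\varepsilon\eta)$ in the positive end if $\lambda\in C$, and $Z_+=\emptyset$ otherwise;
* $Z_-=\Phi^{-1}(w_0(\mu-\varepsilon\eta))$ in the negative end if $\mu\in C^\circ$, and $Z_-=\emptyset$ otherwise.

### Step 3. Every $z\in Z$ with $\ell(z)\le0$ lies in $Z_+\cup Z_-$

Every root $\alpha$ of $\mathfrak g_u$ has $\langle\alpha,\beta\rangle=-\langle\alpha,a\rangle\ne0$. So Lemma 5 applies whenever $j(y,\beta)=0$.

Suppose first that $s\ge-1$, so that $t(s)\ge0$. Since $a$ is strictly dominant, a positive root that is positive on $\beta$ is also positive on $u$. Thus (5) becomes
$$\ell(z)=j(y,\beta)+\sum_{\alpha<0,\ \langle\alpha,u\rangle>0}\langle\alpha,\beta\rangle+\langle\lambda,pa\rangle,\tag{6}$$
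and every term of the middle sum is strictly positive.

**Case 1: $s>0$.** Assume $\ell(z)\le0$. The last term of (6) is $|p\lambda|^2+\varepsilon\langle p\lambda,\tilde\eta\rangle$, so (S) gives $p\lambda=0$. Then $j(y,\beta)=0$ and the middle sum is empty, so $u$ is dominant.

Now $\xi=\lambda+\varepsilon(1-p)\tilde\eta$ lies in $C$. Since $C$ is closed and $\varepsilon$ is small, $\lambda\in C$. Lemma 5 and (2) give
$$\langle \xi'-\xi,\ \xi-a^+\rangle\ge0\qquad\text{for all }\xi'\in C.$$
Hence $\xi$ is the point of $C$ nearest to $a^+$. That point is $\lambda+\varepsilon\eta$, because $\eta_1\perp C$. So $z\in Z_+$.

**Case 2: $-1\le s\le0$.** Here $\beta=-a$. If $\lambda\ne0$, the last term of (6) is $\langle\lambda,a\rangle\ge|\lambda|^2-O(\varepsilon)>0$, so $\ell(z)>0$.

Suppose $\lambda=0$ and $\ell(z)\le0$. Then $j(y,\beta)=0$ and $u$ is dominant, so Lemma 5 gives $\langle\eta,a\rangle\le0$. However,
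$$\langle\eta,a^+\rangle=\varepsilon|\eta|^2>0,\qquad\langle\eta,a^-\rangle=2\langle\eta,\rho\rangle+\varepsilon\langle\eta,w_0\tilde\eta\rangle>0.$$
For the second inequality, either $\langle\eta,\rho\rangle>0$, or $\eta$ is central and the expression equals $\varepsilon|\eta|^2$. Since $a\in[a^-,a^+]$, this is a contradiction. So $\ell>0$ in the middle.

**Case 3: $s<-1$.** Now $\xi$ is a negative multiple of $u$. Put
$$\Sigma=\{\alpha>0:\langle\alpha,\xi\rangle\le0\},\qquad\delta=\sum_{\alpha\in\Sigma}\alpha.$$
For $\alpha\in\Sigma$ we have $\langle\alpha,\beta\rangle<0$, and the pair $\pm\alpha$ contributes nothing to (5). For any other positive root, the pair contributes $\langle-\alpha,\beta\rangle_+-\langle\alpha,\beta\rangle_+=-\langle\alpha,\beta\rangle$. Therefore
$$\ell(z)=j(y,\beta)+\langle\kappa-\delta,\ pa^-\rangle.\tag{7}$$

The set $\Sigma$ consists of the positive roots that are negative on the regular vector $\xi-\tau\rho$, for small $\tau>0$. Hence $\rho-\delta$ is a Weyl conjugate of $\rho$, which gives $\langle2\rho,\delta\rangle=|\delta|^2$. Expanding, we obtain
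$$\langle\kappa-\delta,p\kappa\rangle=|p\kappa-\delta|^2+\langle\delta,\lambda\rangle-\langle\delta,(1-p)\kappa\rangle.\tag{8}$$
Here $\langle\delta,\lambda\rangle\ge0$. Also $\langle\delta,(1-p)a^-\rangle=\langle\delta,\xi\rangle\le0$, so (S) gives $\langle\delta,(1-p)\kappa\rangle\le0$.

Assume $\ell(z)\le0$. By (7) and (S), the left side of (8) is at most zero. Hence $p\kappa=\delta$. The last term of (7) then vanishes, and we obtain
$$\delta\in\mathfrak t_x,\qquad j(y,\beta)=0,\qquad\beta=-\delta+\varepsilon p\tilde\eta^*.\tag{9}$$
By (2), $\langle\delta,\xi\rangle=0$, so every root in $\Sigma$ vanishes on $\xi$. Thus $\xi$ is dominant, $u\in w_0C$, and $\Sigma$ is the set of positive roots of $\mathfrak g_u$. In particular, no root of $\mathfrak g_u$ vanishes on $\delta$.

By (9) and (S), $j(y,-\delta)=0$. Let $w_\Sigma$ be the longest Weyl element of $G_u$. It fixes $u$ and sends $\delta$ to $-\delta$. Lemma 5, applied to $-\delta$ and $w=w_\Sigma w_0$, gives $\langle w_0C,\delta\rangle\ge0$. Since $w_0C$ is antidominant, every root in $\Sigma$ is orthogonal to $w_0C$. Conversely, a root orthogonal to $w_0C$ vanishes on $u$. Therefore
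$$\delta=(2\rho-2\rho_C)^*,\qquad\kappa-\delta=\mu^*.$$
Moreover, (C2) gives $\eta_1^*\in\mathfrak t_x$.

Finally apply Lemma 5 to $\beta$ and $w=w_0$:
$$0\le\langle w_0\eta,\beta\rangle=-\langle\eta^*,-\delta+\varepsilon p\eta^*+\varepsilon\eta_1^*\rangle=-\varepsilon|p\eta^*|^2.$$
So $p\eta^*=0$, and $\xi=a^-+\beta=(\mu-\varepsilon\eta)^*$. Since $-\xi\in w_0C$, we get $\mu-\varepsilon\eta\in C$. Hence $\mu\in C+C^\circ\subset C^\circ$, and $z\in Z_-$.

### Step 4. The two contributions

Consider a nonempty $Z_\pm$. Write it as $\Phi^{-1}(\xi_\pm)$, and put $w=1$ for $Z_+$ and $w=w_0$ for $Z_-$. Then $\xi_\pm\in wC^\circ$. Let $X$ and $\mathfrak m\subset\mathfrak q$ be the cross-section data at $\xi_\pm$. The complex dimension of $\mathfrak m$ is $r$.

The map $(y,v)\mapsto\exp(v)y$ identifies, $T$-equivariantly, a neighbourhood of $Z_\pm\times\{0\}$ in $X\times\mathfrak m$ with a neighbourhood of $Z_\pm$ in $Y$. By (C2),
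$$\Phi_{\mathfrak q}(\exp(v)y)=[v,\Phi(y)]+O(|v|^2).$$
On each root plane in $\mathfrak m$, the linear term is multiplication by a nonzero imaginary scalar of constant sign. So the support of $W$ is locally $X$, and $k(\phi_{\mathfrak q})$ can be deformed to $k(v)$ without changing it. Thus $W$ becomes the Koszul complex of $\mathfrak m$, tensored with a graded module of character
$$\Pi=\prod_{\alpha>0,\ \alpha\perp wC}(1-e^{-\alpha}).$$

Deform $J$ to a product structure. By (C1), the tangent complex structure in the $\mathfrak m$-direction is $\mathfrak m$ for $Z_+$ and $\overline{\mathfrak m}$ for $Z_-$. We may also replace $\gamma_N^\flat$ by the pullback of its restriction to $X$, since the symbol is invertible off $X$. The symbol is now an external product on $X\times\mathfrak m$.

We have
$$a^+=\xi_++\varepsilon\eta_1,\qquad a^-=-\xi_-+(2\rho-2\rho_C-\varepsilon\eta_1)^*.$$
Hence $\gamma\equiv\pm(\Phi-\xi_\pm)$ on $X$, modulo $(w\mathfrak c)^\perp$. By Lemma 2, $Z_\pm$ is open and closed in $Z$. Lemma 2, (I3) and (I4) give
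$$I(Z_+)=\Pi\cdot\mathcal R(Z_+,\mathbb C),$$
$$I(Z_-)=(-1)\cdot(-1)^re^{-2\rho_C^*}\cdot(-1)^d\cdot\Pi\cdot\mathcal R(Z_-,\mathbb C).$$
The three extra factors in the second formula come from reversing the real coordinate, conjugating $\mathfrak m$, and the sign in Lemma 2.

The weights of $\mathcal R(Z_\pm,\mathbb C)$ lie in $w\mathfrak c$. So does the weight we seek, namely $\lambda$ in the first case and $\lambda+2\rho_C^*=\mu^*$ in the second. Every nonconstant term of $\Pi$ has a nonzero exponent orthogonal to $w\mathfrak c$. Therefore only the constant term $1$ of $\Pi$ contributes.

The coefficient of $e^\lambda$ in $I(Z_+)$ is thus $q_+(\lambda)$. For $Z_-$, translate by a representative of $w_0$. This takes $Z_-$ to $\Phi^{-1}(\mu-\varepsilon\eta)$ and the weight $\mu^*$ to $-\mu$. So the coefficient of $e^\lambda$ in $I(Z_-)$ is $(-1)^{d+r-1}q_-(\mu)$.

By Step 3, the rest of $Z$ has $\ell>0$ and contributes nothing. This proves (3), and with it Theorem A. ∎

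## 6. Lattice point formulas

**Corollary 6 (multiplicity-free actions).** *In Theorem A, suppose that the regular quotients $Y_\xi$ have dimension zero. Let $\Lambda_M\subset\Lambda$ consist of the characters trivial on the kernel of the $T$-action on $\Phi^{-1}(C^\circ)$. Then*
$$\operatorname{ind}_GD=\sum_{\mu\in C\cap\Lambda_M}V_\mu+(-1)^{d+r-1}\sum_{\mu\in C^\circ\cap\Lambda_M}V^*_{\mu-2\rho_C}.$$

*Proof.* By Lemma 4, a regular level is a single $T$-orbit. A neighbourhood of it in the cross-section is the product of this orbit and a ball, so its stabilizer acts trivially there. The stabilizer therefore acts trivially on the connected principal cross-section, and it equals the kernel in question. Hence $q_\pm(\mu)$ is $1$ for $\mu\in\Lambda_M$ and $0$ otherwise. ∎

For example, let $SU(2)$ act on the standard $S^3$. The action is transversal, although no circle subgroup acts transversally. Here $d=r=1$, and the formula reads $\sum_{k\ge0}V_k-\sum_{k\ge2}V_{k-2}=0$. This agrees with the direct calculation, since the action is free and transitive and the two half-spinor bundles have equal rank.

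**Corollary 7 (all toric contact manifolds).** *Let $M^{2n+1}$ be a compact connected toric contact manifold, not necessarily of Reeb type.*

*(a) If $n\ge2$, formula (1) holds.*

*(b) If $n=1$, let $f:M/T\to S^1$ be induced by $\phi/|\phi|$. For $\lambda\ne0$,*
$$m(\lambda)=\#f^{-1}(\lambda/|\lambda|)-\#\big(f^{-1}(-\lambda/|\lambda|)\setminus\partial(M/T)\big).$$
*Moreover, $m(0)=1$ if $M/T$ is an interval, and $m(0)=0$ if it is a circle.*

*Proof.* Toric contact actions are transversal [L]. Part (a) is Corollary 6 with $d=n+1$, $r=0$ and $\Lambda_M=\Lambda$.

For (b), recall from [L] that $M/T$ is an interval or a circle and that $f$ is a local embedding. The interior points are free orbits, and the endpoints are the one-dimensional orbits. Moving inward from an endpoint, $f$ moves in the direction opposite to the normal weight. So the last sum in Theorem A′ counts the endpoints with $\lambda\in\mathbb Rf$ at which the tangential component of $\eta$ points outward.

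Let $\lambda\ne0$. Interior points over $\pm\lambda/|\lambda|$ contribute $\pm1$. An endpoint over $\lambda/|\lambda|$ is counted once: by the first term if $\eta$ points inward, and by the last if it points outward. An endpoint over $-\lambda/|\lambda|$ contributes $0$ if $\eta$ points inward, and $-1+1=0$ otherwise.

For $\lambda=0$, the three terms count the interior maxima of $\langle f,\eta\rangle$, minus its interior minima, plus its local maxima at endpoints. This alternating count is the Euler characteristic of $M/T$. ∎

## References

[A] M. F. Atiyah, *Elliptic Operators and Compact Groups*, Lecture Notes in Math. 401, Springer, 1974.

[CK] R. Chiang, Y. Karshon, Convexity package for momentum maps on contact manifolds, *Algebr. Geom. Topol.* 10 (2010).

[F1] S. Fitzpatrick, An equivariant index formula in contact geometry, arXiv:0712.2431.

[F2] S. Fitzpatrick, On the geometric quantization of contact manifolds, arXiv:0909.2023.

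[GvE] A. Gorokhovsky, E. van Erp, An equivariant index theorem for the Heisenberg calculus, arXiv:2611.31538.

[HHMM] C.-Y. Hsiao, R.-T. Huang, X. Ma, G. Marinescu, Quantization commutes with reduction for embeddable CR reductions, arXiv:2610.05508.

[HMM] C.-Y. Hsiao, X. Ma, G. Marinescu, Geometric quantization on CR manifolds, arXiv:1906.05627.

[HO] P. Hekmati, M. Orseli, Equivariant index on toric contact manifolds, arXiv:2306.08811.

[HS] P. Hochs, Y. Song, Equivariant indices of Spin$^c$-Dirac operators for proper moment maps, arXiv:1503.00801.

[K] F. Knop, Convexity of Hamiltonian manifolds, arXiv:math/0112144.

[L] E. Lerman, Contact toric manifolds, *J. Symplectic Geom.* 1 (2003).

[LLSS] Y. Lin, Y. Loizides, R. Sjamaar, Y. Song, Riemannian foliations and geometric quantization, arXiv:2209.13766.

[LMTW] E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, Non-abelian convexity by symplectic cuts, arXiv:dg-ga/9603015.

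[LS] Y. Loizides, Y. Song, Norm-square localization and the quantization of Hamiltonian loop group spaces, arXiv:1810.02347.

[MS] E. Meinrenken, R. Sjamaar, Singular reduction and quantization, *Topology* 38 (1999), arXiv:dg-ga/9707023.

[P] P.-E. Paradan, Localization of the Riemann–Roch character, arXiv:math/9911024.

[PV1] P.-E. Paradan, M. Vergne, Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem, arXiv:1504.07502.

[PV2] P.-E. Paradan, M. Vergne, Equivariant Dirac operators and differentiable geometric invariant theory, *Acta Math.* 218 (2017).
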